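\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tM}{\widetilde M}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Str}{\operatorname{Str}}

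\title{Instantons, closed orbits and gradient trees of Morse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\eta$ be a closed Morse 1-form on a closed oriented Riemannian manifold, and let $X$ be its negative gradient. We consider Witten's perturbations defined by $\mu\eta+i\theta$, where $\theta$ runs over the Jacobian torus, and we study Fourier coefficients in $\theta$ as $\mu\to+\infty$. Under the usual transversality conditions, the differential of the small complex gives all Novikov incidence numbers of $X$, and the torsion of the large complex gives the Fuller index of the closed orbits in every homology class. For several Morse forms, the products transferred to the small complexes give the numbers of gradient trees. The error terms are exponentially small. The first two results recover the counting functions of Burghelea and Haller from spectral geometry without their exponential growth hypotheses. The third one proves Fukaya's conjecture on Witten's perturbed products for closed 1-forms; it was known for exact forms.
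\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Witten's perturbations over the Jacobian torus}\label{ss: intro torus}

Let $(M,g)$ be a closed, connected, oriented Riemannian $n$-manifold. A closed complex 1-form $\omega$ defines the perturbed derivative $d_\omega=d+{\omega\wedge}$, its adjoint $\delta_\omega$, and the Laplacian $\Delta_\omega=d_\omega\delta_\omega+\delta_\omega d_\omega$. Fix a closed real 1-form $\eta$, and let $X=-\eta^\sharp$, with flow $\phi_t$. We always assume that:
\begin{enumerate}[(a)]
\item $\eta$ is a Morse form.
\end{enumerate}
For $\mu\gg0$, the spectrum of $\Delta_{\mu\eta}$ has a small part and a large part. When $\eta$ is exact, Witten \cite{Witten} predicted that the differential of the small complex counts the instantons of $X$, and Helffer and Sj\"ostrand \cite{HS} proved it. When $\eta$ is not exact, $X$ may have infinitely many instantons \cite{Novikov}, as well as closed orbits. A trajectory $\gamma$ is expected to contribute with the factor $e^{\mu\eta(\gamma)}$, where $\eta(\gamma)=\int_\gamma\eta<0$. So the error terms of the first contributions hide all the others.

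\'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL} studied $\Delta_{z\eta}$ for $z=\mu+i\nu$, and showed that Witten's analysis is uniform in $\nu$. The reason is that, up to gauge equivalence, the imaginary part of the perturbation stays in a compact torus. We use that idea to separate the trajectories: uniform estimates can be integrated over the torus, and each Fourier coefficient selects one homology class.

Let $H$ be a torsion-free quotient of $H_1(M,\Z)$ through which the periods of $\eta$ factor; for instance, $H_1(M,\Z)$ modulo torsion. Let $\tM\to M$ be the covering with group $H$. Objects lifted to $\tM$ keep their notation. Thus $\eta=dh$ on $\tM$. Let $\XX\subset\tM$ be the set of zeros of $\eta$, and let $W^+_p$ and $W^-_p$ be the stable and unstable manifolds of $p\in\XX$; so $\dim W^-_p=\ind p$. Orient the manifolds $W^-_p$ invariantly under $H$.

Let $\T=\operatorname{Hom}(H,\R/2\pi\Z)$, with its probability Haar measure. For $\theta\in\T$, let $\Omega_\theta$ be the space of smooth forms $v$ on $\tM$ with $\alpha^*v=e^{i\theta(\alpha)}v$ for all $\alpha\in H$. Its scalar product is given by integration on a fundamental domain. Represent $\theta$ by a closed real 1-form, with primitive $F$ on $\tM$. Then multiplication by $e^{iF}$ is a unitary isomorphism
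\begin{equation}\label{gauge}
(\Omega(M),d_{\mu\eta+i\theta})\cong(\Omega_\theta,d_{\mu\eta})\;.
\end{equation}
We write $d_\mu$, $\delta_\mu$ and $\Delta_\mu$ for the operators on $\tM$ defined by $\mu\eta$, and a superscript $\theta$ indicates restriction to $\Omega_\theta$. If $H$ is the group of periods of $\eta$, then the forms $\nu\eta$ are dense in $\T$, and integration over $\T$ is the mean value with respect to $\nu=\Im z$.

Let $P^\theta$ be the spectral projection of $\Delta_\mu^\theta$ for $[0,1]$. Its image is the \emph{small complex}, and its kernel is the \emph{large complex}, indicated by the subscript ``la''. Every $p\in\XX$ has a cut-off local ground state $e_p$ (Section~\ref{ss: model}), which extends to some $e_p^\theta\in\Omega_\theta$. Choose one $p$ in every $H$-orbit and orthonormalize the forms $P^\theta e_p^\theta$ by the inverse square root of their Gram matrix. This gives an orthonormal base $u_p^\theta$ of the small complex, and we set $u^\theta_{\alpha p}=e^{-i\theta(\alpha)}u_p^\theta$. We also need the local constants $\kappa_p=\kappa_p(\mu)$ defined in~\eqref{kappa}. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of the Hessian of $h$ at $p$, then
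\begin{equation}\label{kappa asymp}
\kappa_p=\Big(\frac\pi\mu\Big)^{\frac{\ind p}2-\frac n4}\prod_{\lambda_j>0}\lambda_j^{1/4}\prod_{\lambda_j<0}|\lambda_j|^{-1/4}\,\big(1+O(\mu^{-1})\big)\;.
\end{equation}

\subsection{Instantons and closed orbits}

Suppose now that:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $X$ is Smale: its stable and unstable manifolds meet transversely.
\end{enumerate}
For $p,q\in\XX$ with $\ind p=\ind q+1$, let $n(p,q)$ be the signed number of trajectories from $p$ to $q$ in $\tM$. These are the Novikov incidence numbers. For $\alpha\in H$ with $\eta(\alpha)<0$, let $I(\alpha)$ be the Fuller index \cite{Fuller} of the compact set of closed orbits of $X$ in the class $\alpha$. If these orbits are nondegenerate, then
\begin{equation}\label{Fuller}
I(\alpha)=\sum_{[\gamma]=\alpha}\frac{\sign\det(1-A_\gamma)}{m_\gamma}\;,
\end{equation}
where $A_\gamma$ is the linearized Poincar\'e map and $m_\gamma$ the multiplicity of $\gamma$. In general, $I(\alpha)$ is given by~\eqref{Fuller} for the nearby orbits of a small nondegenerate perturbation of $X$.

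Burghelea and Haller \cite{BH01,BH04,BH08} addressed the problem of recovering these numbers from spectral geometry. They solved it when $X$ has Morse-type zeros and \emph{exponential growth}, meaning that the volume of balls in its unstable manifolds grows at most exponentially \cite[Theorems~3 and~4]{BH04}. For closed orbits, they also need nondegeneracy, and either acyclicity or a stronger growth condition. Their proof uses the theorems of Bismut and Zhang \cite{BZ} and of Hutchings and Lee \cite{HL}. They conjectured that the growth conditions are superfluous \cite{BH04}, and proved that they hold on a $C^0$-dense set of vector fields \cite{BH08}, using work of Pajitnov \cite{Pajitnov} on Novikov's exponential growth conjecture. Our first two theorems solve the recovery problem with no growth condition.

\begin{thm}\label{t: instantons}
Assume {\rm(a)} and {\rm(b)}. For all $p,q\in\XX$ with $\ind p=\ind q+1$, there is some $c>0$ such that, as $\mu\to+\infty$,
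\[
\int_\T\langle d_\mu u_q^\theta,u_p^\theta\rangle\,d\theta
=\frac{\kappa_q}{\kappa_p}\,e^{-\mu(h(p)-h(q))}\big(n(p,q)+O(e^{-c\mu})\big)\;.
\]
\end{thm}

When $q$ runs over an $H$-orbit, the left-hand side runs over all Fourier coefficients of a matrix entry of the small differential.

Next, using zeta-regularized determinants in each degree $k$, let
\[
\Theta_\mu(\theta)=\sum_{k=0}^n(-1)^kk\log\det\Delta^\theta_{\mu,\la,k}\;.
\]
Up to a constant factor, this is the logarithm of the analytic torsion of the large complex.

\begin{thm}\label{t: orbits}
Assume {\rm(a)} and {\rm(b)}. For all $\alpha\in H$ with $\eta(\alpha)<0$, there is some $c>0$ such that, as $\mu\to+\infty$,
\[
\int_\T\Theta_\mu(\theta)\,e^{-i\theta(\alpha)}\,d\theta=e^{\mu\eta(\alpha)}\big(I(\alpha)+O(e^{-c\mu})\big)\;.
\]
\end{thm}

The formulas of \cite{BH04} involve a base of the small complex defined by integration on the whole unstable manifolds. The left-hand sides of Theorems~\ref{t: instantons} and~\ref{t: orbits} do not involve the flow. In particular, the eigenvalues of the operators $\Delta_{\mu\eta+i\theta}$ alone determine all the numbers $I(\alpha)$. On the other hand, our formulas are asymptotic, one class at a time, whereas those of \cite{BH04} are identities between convergent series. We do not decide the growth conjectures.

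\subsection{Gradient trees}\label{ss: intro trees}

Take closed real 1-forms $\eta_1,\dots,\eta_k$ ($k\ge2$) whose periods factor through $H$, with primitives $h_1,\dots,h_k$ on $\tM$. Let $T$ be a planar rooted binary tree with leaves $1,\dots,k$, whose edges are directed away from the root. For every edge $e$, let $\eta_e$ and $h_e$ be the sums of the $\eta_j$ and $h_j$ over the leaves reached through $e$. Assume that every $\eta_e$ satisfies~(a).

The \emph{propagator} of a Morse form is $Q^\theta=\delta_\mu(\Delta^\theta_\mu)^{-1}(1-P^\theta)$. For $v_j\in\Omega_{\theta_j}$, define $m_T(v_1,\dots,v_k)\in\Omega_{\theta_1+\dots+\theta_k}$ by going from the leaves to the root. We apply the exterior product at every internal vertex, the propagator of $\eta_e$ along every internal edge $e$, and the small projection along the root edge. The signed sums $m_k=\sum_T\pm m_T$ are the $A_\infty$ products transferred to the small complexes \cite{KS}.

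Take zeros $p_j\in\tM$ of $\eta_j$, and a zero $p_0$ of $\eta_1+\dots+\eta_k$, with
\begin{equation}\label{degree}
\ind p_0=\ind p_1+\dots+\ind p_k-(k-2)\;.
\end{equation}
Let $A=\sum_j(h_j(p_0)-h_j(p_j))$. Place the root at $p_0$ and the $j$th leaf at $p_j$. Let $\MM_T\subset\tM^{k-1}$ be the set of positions of the internal vertices for which every edge $e$ is realized by a possibly broken or constant trajectory of $-\eta_e^\sharp$. We require the usual general position condition (cf.\ \cite{FO}):
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item at every point of $\MM_T$, no edge is broken, the internal edges are nonconstant orbit segments, and the conditions imposed by the edges are transverse.
\end{enumerate}
Then $\MM_T$ is finite. Let $n_T$ be its signed cardinality. Section~\ref{s: trees} gives the precise meaning of~(c) and of the signs.

\begin{thm}\label{t: trees}
Assume {\rm(a)} for every $\eta_e$, and {\rm(c)}. There is some $c>0$ such that, as $\mu\to+\infty$,
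\begin{multline*}
\int_{\T^k}\big\langle m_T\big(u_{p_1}^{\theta_1},\dots,u_{p_k}^{\theta_k}\big),u_{p_0}^{\theta_1+\dots+\theta_k}\big\rangle\,d\theta_1\cdots d\theta_k\\
=\frac{\kappa_{p_1}\cdots\kappa_{p_k}}{\kappa_{p_0}}\,e^{-\mu A}\big(n_T+O(e^{-c\mu})\big)\;.
\end{multline*}
\end{thm}

Fukaya \cite{Fukaya} conjectured that Witten's perturbed products count gradient trees, as a step in his approach to mirror symmetry through multivalued Morse functions. Chan, Leung and Ma \cite{CLM} proved this for single-valued functions, by WKB expansions along the edges and with a relative error $O(\mu^{-1/2})$; see also Dang and Rivi\`ere \cite{DR} for the cup product. That is the case $H=0$ of Theorem~\ref{t: trees}, and there the exponential error term seems to be new. We know of no earlier result for forms that are not exact. The other conjectures of \cite{Fukaya}, about Maurer--Cartan equations and singular fibers, are not considered here.

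\subsection{Some ideas of the proofs}

Following \cite[Sections~2.2 and~4.2]{AKL}, we first obtain a spectral gap and $L^\infty$ estimates that are uniform on $\T$. Integration over $\T$ turns them into statements on $\tM$, where we add Agmon estimates as in \cite{HS} (Section~\ref{s: small large}).

After conjugation by $e^{\mu h}$, the small eigenforms are exponentially small away from the closures of the stable manifolds. Similarly, the kernel of the propagator is exponentially small away from the closure of the graph of the flow. These forms are also closed, up to exponentially small terms, away from the broken trajectories. By Stokes' theorem, they behave like Thom forms, and their normal integrals can be computed at a single point (Section~\ref{s: concentrated}). So no expansion along the trajectories is needed, and only a compact part of $\tM$ matters for each class. This is why growth conditions disappear. The currents that occur in the limit are those of Harvey and Lawson \cite{HaLa}, used for products in \cite{KS}. Our concentrated families are a crude relative of the forms with asymptotic support of \cite{CLM2}.

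The three theorems then become intersection formulas (Sections~\ref{s: instantons}--\ref{s: trees}). For closed orbits, we use a second idea of \cite[Section~5.4]{AKL}: the derivative of the large torsion in the direction of a closed 1-form $\beta$ is given by a zeta invariant, the regularized supertrace of ${\beta\wedge}\,Q^\theta$.

\section{Small and large complexes over the Jacobian torus}\label{s: small large}

From now on, $\mu\gg0$, and $C,c>0$ denote constants that may change from one formula to another. Condition~(b) is used only in Sections~\ref{s: instantons} and~\ref{s: orbits}.

\subsection{Preliminaries on the Agmon distance}

Let $\ell$ be the distance on $\tM$ defined by the degenerate metric $|\eta|^2g$. For small $\sigma>0$, let $\ell_\sigma$ be the pseudo-distance obtained by replacing this metric with zero on the Riemannian balls $B(p,\sigma)$ ($p\in\XX$). Write $x\succeq y$ if there is a broken trajectory from $x$ to $y$; that is, a possibly constant path made of finitely many positively oriented pieces of closures of orbits of $X$.

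\begin{lem}[{Cf.\ \cite{HS}}]\label{l: Agmon}
The following holds:
\begin{enumerate}[{\rm(i)}]
\item $\ell\ge c\dist-C$, and $\ell(p,q)\ge c$ for $p\ne q$ in $\XX$.
\item Given $\epsilon>0$, we have $\ell_\sigma\ge(1-\epsilon)\ell-\epsilon$ if $\sigma$ is small enough.
\item $\ell(x,y)\ge h(x)-h(y)$, with equality if and only if $x\succeq y$.
\end{enumerate}
\end{lem}

\begin{proof}
A path of $\ell_\sigma$-length $L$ can be modified, without increasing $L$, so that it meets each ball $B(p,\sigma)$ in at most one segment, of Riemannian length ${}\le2\sigma$. Going from one ball to another costs at least some $c$ independent of $\sigma$, so the path meets at most $1+CL$ balls. Thus its $\ell$-length is at most $L+C\sigma^2(1+L)$, and its Riemannian length is at most $C_\sigma(1+L)$. This gives (i) and (ii).

The inequality in (iii) follows from $-\eta(\dot\gamma)\le|\eta||\dot\gamma|$, which is an equality along broken trajectories. Conversely, $\ell$ is a proper length metric by~(i), so $x$ and $y$ are joined by a minimizing path $\gamma$, which meets finitely many zeros. If equality holds, then $\dot\gamma$ is a nonnegative multiple of $X$ almost everywhere away from those zeros.
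\end{proof}

In particular, the relation $\succeq$ is closed. If~(b) holds and $p\succeq q$ are distinct zeros, then $\ind p>\ind q$.

\begin{notation}
For a quantity $a$ depending on $\mu$ and on some points of $\tM$, and a function $L\ge0$ of those points, we write $a\lesssim e^{-\mu L}$ if, for every $\epsilon>0$,
\[
|a|\le C_\epsilon\,e^{\mu(\epsilon-(1-\epsilon)L)}\quad(\mu\ge\mu_\epsilon)\;,
\]
uniformly in the points. For differential forms, the same bound is required for the covariant derivatives of each order.
\end{notation}

By Lemma~\ref{l: Agmon}~(i), the integrals of $e^{-\epsilon\mu\ell(x,\cdot)}$ over $\tM$, and its sums over $\XX$, are uniformly bounded for $\mu\ge\mu_\epsilon$. So estimates of this type can be integrated or summed over an intermediate point, replacing $L$ by its minimum. We will do so without further comment.

\subsection{Preliminaries on the local model}\label{ss: model}

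\begin{prop}[Helffer--Sj\"ostrand \cite{HS}; see also \cite{Helffer}]\label{p: model}
There is some $c_0>0$ such that the following holds for every $p\in\XX$, small $\sigma>0$ and $\mu\gg0$.
\begin{enumerate}[{\rm(i)}]
\item The Dirichlet realization of $\Delta_\mu$ on $B(p,\sigma)$ has exactly one eigenvalue in $[0,2c_0\mu]$. It is simple and $O(e^{-c\mu})$, and it has a real normalized eigenform $f_p$ of degree $\ind p$.
\item $f_p\lesssim e^{-\mu\ell(p,\cdot)}$ on $B(p,\sigma/2)$.
\item Near $p$, there is an asymptotic expansion $f_p\sim\mu^{n/4}e^{-\mu\ell(p,\cdot)}\sum_{j\ge0}\mu^{-j}a_j$. With a suitable sign of $f_p$, the value $a_0(p)$ is $\pi^{-n/4}|\lambda_1\cdots\lambda_n|^{1/4}$ times the oriented volume form of $T_pW_p^-$.
\end{enumerate}
\end{prop}

Multiply $f_p$ by a cut-off function supported in $B(p,\sigma/2)$ and equal to $1$ near $p$, and normalize the result. We get forms $e_p^\sigma$, chosen invariantly under $H$, such that $e_p^\sigma-f_p=O(e^{-c\mu})$ in $L^2$, and $\Delta_\mu e^\sigma_p=O(e^{-c\mu})$ in every $C^m$ norm. Fix one small $\sigma_0$ and let $e_p=e_p^{\sigma_0}$. If $D_p^-$ is a small closed disc around $p$ in $W_p^-$, set
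\begin{equation}\label{kappa}
\kappa_p=\int_{D_p^-}e^{\mu(h-h(p))}e_p\;.
\end{equation}
Since $\ell(p,\cdot)=h(p)-h$ on $D_p^-$, Laplace's method gives~\eqref{kappa asymp}.

\subsection{Estimates that are uniform on the torus}

For an exponentially decaying form $v$ on $\tM$, let $v^\theta=\sum_{\alpha\in H}e^{-i\theta(\alpha)}\alpha^*v\in\Omega_\theta$. Then
\begin{equation}\label{Fourier}
v=\int_\T v^\theta\,d\theta\;,\qquad\langle w,v^\theta\rangle=\langle w,v\rangle_{\tM}\quad(w\in\Omega_\theta)\;.
\end{equation}
This transform identifies $L^2(\tM;\Lambda)$ with the direct integral of the completions of the spaces $\Omega_\theta$, and $\Delta_\mu$ with the direct integral of the operators $\Delta_\mu^\theta$.

Let $D_\mu=d_\mu+\delta_\mu$, and let $\Pi_\sigma$ be the orthogonal projection onto the closed span of the forms $e_p^\sigma$. Given $\epsilon>0$, call a bounded Lipschitz function $\varphi$ on $\tM$ \emph{admissible} if $|d\varphi|\le(1-\epsilon)|\eta|$, and $d\varphi=0$ on the balls $B(p,\sigma)$.

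\begin{lem}\label{l: form}
For $\mu\gg0$, depending only on $\epsilon$ and $\sigma$, every admissible $\varphi$ and every $v\in H^1(\tM;\Lambda)$ with $\Pi_\sigma v=0$ satisfy
\[
\|D_\mu v\|^2-\mu^2\big\||d\varphi|\,v\big\|^2\ge c_0\mu\|v\|^2\;.
\]
With $\varphi=0$, the same holds on $\Omega_\theta$, uniformly in $\theta$.
\end{lem}

\begin{proof}
Take an $H$-invariant partition $\chi_0^2+\sum_p\chi_p^2=1$, where $\chi_p$ is supported in $B(p,\sigma)$ and equal to $1$ on $B(p,\sigma/2)$. Then
\[
\|D_\mu v\|^2\ge\|D_\mu\chi_0v\|^2+\sum_p\|D_\mu\chi_pv\|^2-C\|v\|^2\;.
\]
Since $\chi_pv$ is orthogonal to $e_p^\sigma$, Proposition~\ref{p: model} gives $\|D_\mu\chi_pv\|^2\ge\frac32c_0\mu\|\chi_pv\|^2$. On the other hand, $\Delta_\mu=\Delta+\mu^2|\eta|^2+\mu\mathsf H$ with $\mathsf H$ of order zero, and $\chi_0=1$ on $\supp d\varphi$. So
\[
\|D_\mu\chi_0v\|^2-\mu^2\big\||d\varphi|\,v\big\|^2\ge\int(\epsilon\mu^2|\eta|^2-C\mu)|\chi_0v|^2\ge c\mu^2\|\chi_0v\|^2\;.
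\]
All these computations are local, so they also apply to $\Omega_\theta$.
\end{proof}

\begin{prop}[{Cf.\ \cite[Section~4.2]{AKL}}]\label{p: torus}
Uniformly in $\theta\in\T$,
\[
\spec\Delta_\mu^\theta\subset[0,e^{-c\mu}]\cup[c\mu,\infty)\;,\qquad\|u_p^\theta-e_p^\theta\|_{L^\infty}=O(e^{-c\mu})\;,
\]
and the forms $u_p^\theta$, one for each $H$-orbit in $\XX$, are an orthonormal base of $\im P^\theta$.
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the forms $e_p^\theta$. Up to an operator of norm $O(e^{-c\mu})$, $\Delta_\mu^\theta$ equals $(1-\Pi)\Delta^\theta_\mu(1-\Pi)$, which is ${}\ge c_0\mu$ on $\ker\Pi$ by Lemma~\ref{l: form}. This gives the spectral gap and $P^\theta=\Pi+O(e^{-c\mu})$. Hence the $u_p^\theta$ are well defined and form an orthonormal base, and $v=u_p^\theta-e_p^\theta$ satisfies $\|v\|=O(e^{-c\mu})$. For $j\ge1$, we also have $\|\Delta_\mu^jv\|=O(e^{-c_j\mu})$, because this is true for both terms of $v$.

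We now argue as in \cite[Section~2.2]{AKL}. The isomorphism~\eqref{gauge} preserves the $L^2$ and $L^\infty$ norms, and every $\theta$ has a representative in a fixed compact set of harmonic forms. Over that set, the elliptic estimates and the Sobolev inequality on $M$ have uniform constants. So, for $2j>n/2$ and some $N$,
\[
\|v\|_{L^\infty}\le C\mu^N\big(\|v\|+\|\Delta_\mu^jv\|\big)=O(e^{-c\mu})\;.\qedhere
\]
\end{proof}

\subsection{Estimates on the covering}

By Proposition~\ref{p: torus}, $\Delta_\mu$ has the same spectral gap on $L^2(\tM;\Lambda)$. Let $P$ be its spectral projection for $[0,1]$, and let $Q=\delta_\mu\Delta_\mu^{-1}(1-P)$. Then
\begin{equation}\label{homotopy}
d_\mu Q+Qd_\mu=1-P\;.
\end{equation}
The real forms $u_p=\int_\T u_p^\theta\,d\theta$ ($p\in\XX$) are an orthonormal base of $\im P$. They are obtained from the forms $Pe_p$ by the inverse square root of their Gram matrix $G$. Moreover
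\begin{equation}\label{u-e}
\|u_p-e_p\|_{L^\infty}=O(e^{-c\mu})\;,\qquad\|G-1\|=O(e^{-c\mu})\;.
\end{equation}

\begin{prop}\label{p: operators}
Let $S$ be $P$ or $Q$. For $\chi,\chi'\in C^\infty_{\rm c}(\tM)$ and $m\ge0$,
\[
\|\chi S\chi'\|_{H^m\to H^m}\lesssim e^{-\mu\ell(\supp\chi,\supp\chi')}\;,
\]
uniformly when $\chi$ and $\chi'$ are translated independently by $H$. At any fixed positive distance from the diagonal, the Schwartz kernel of $S$ is smooth and ${}\lesssim e^{-\mu\ell(x,y)}$.
\end{prop}

\begin{proof}
Let $|w|=1$, let $\varphi$ be admissible, and suppose $(\Delta_\mu-w)u=f$ in $L^2$. Consider the form
\[
b(v,v')=\big\langle D_\mu(e^{-\mu\varphi}v),D_\mu(e^{\mu\varphi}v')\big\rangle\;.
\]
Its real part on the diagonal is the left-hand side in Lemma~\ref{l: form}. If $v$ or $v'$ belongs to $\im\Pi_\sigma$, then $|b(v,v')|\le Ce^{-c\mu}\|v\|\|v'\|$, because $\varphi$ is constant near each $\supp e_p^\sigma$. For $v=e^{\mu\varphi}u$, we have $b(v,v')-w\langle v,v'\rangle=\langle e^{\mu\varphi}f,v'\rangle$. Taking $v'=\Pi_\sigma v$ and $v'=(1-\Pi_\sigma)v$, we see that both $\|\Pi_\sigma v\|$ and $(c_0\mu-1)\|(1-\Pi_\sigma)v\|$ are at most $\|e^{\mu\varphi}f\|+Ce^{-c\mu}\|v\|$. Therefore
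\[
\big\|e^{\mu\varphi}(\Delta_\mu-w)^{-1}e^{-\mu\varphi}\big\|\le C\;.
\]

Apply this to $\varphi=(1-\epsilon)\min\{\ell_\sigma(\cdot,\supp\chi'),R\}$, let $R\to\infty$, and use Lemma~\ref{l: Agmon}~(ii). This gives the stated bound for $\chi(\Delta_\mu-w)^{-1}\chi'$ in $L^2$. Interior elliptic estimates on slightly larger sets cost only powers of $\mu$ and a factor $e^{\epsilon\mu}$. They give the same bound from $H^m$ to $H^{m+2}$. Applied also to the adjoint, they give the bound for the kernel when the supports are disjoint. Finally,
\[
P=\frac1{2\pi i}\int_{|w|=1}(w-\Delta_\mu)^{-1}\,dw\;,\qquad
Q=\frac{\delta_\mu}{2\pi i}\int_{|w|=1}(\Delta_\mu-w)^{-1}\,\frac{dw}w\;.\qedhere
\]
\end{proof}

So $P$ and $Q$ act on forms with bounded derivatives, and restrict to $P^\theta$ and $Q^\theta$ on $\Omega_\theta$.

\begin{cor}\label{c: eigenforms}
We have $u_p\lesssim e^{-\mu\ell(p,\cdot)}$. Moreover
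\[
d_\mu u_p(x),\ \delta_\mu u_p(x)\lesssim\exp\Big(-\mu\min_r\big(\ell(p,r)+\ell(r,x)\big)\Big)\;,
\]
where $r$ runs over the zeros of index $\ind p+1$ and $\ind p-1$, respectively. The kernel of $P$ is ${}\lesssim\exp(-\mu\min_{r\in\XX}(\ell(x,r)+\ell(r,y)))$.
\end{cor}

\begin{proof}
By Propositions~\ref{p: model}~(ii) and~\ref{p: operators}, using fine partitions of unity, we get $Pe_p\lesssim e^{-\mu\ell(p,\cdot)}$. Hence $G_{pq}\lesssim e^{-\mu\ell(p,q)}$. For $\epsilon>0$, the expression $\sup_p\sum_q|B_{pq}|e^{(1-\epsilon)\mu\ell(p,q)}$ defines a submultiplicative norm on matrices $B$. By~\eqref{u-e} and Lemma~\ref{l: Agmon}~(i), the norm of $G-1$ tends to zero. So the binomial series gives $(G^{-1/2})_{pq}\lesssim e^{-\mu\ell(p,q)}$, and the first estimate follows. For the other ones, expand $d_\mu u_p$, $\delta_\mu u_p$ and $P$ in the base $u_r$, and note that $\langle d_\mu u_p,u_r\rangle\lesssim e^{-\mu\ell(p,r)}$.
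\end{proof}

\section{Concentrated families of forms}\label{s: concentrated}

\subsection{Weights and intersections}

Let $\omega=\omega_\mu$ be a family of smooth forms on a manifold $N$. It is called \emph{tempered} if its $C^m$ norms on compact sets are $O(e^{\epsilon\mu})$ for all $\epsilon>0$. It is called \emph{negligible} if each of those norms is $O(e^{-c\mu})$ for some $c>0$. Both properties are local, and the product of a tempered family with a negligible one is negligible. We write $\approx$ for equality up to a negligible term, also for numbers.

Let $\Sigma\subset N$ be a cooriented submanifold of codimension $r$ which is a closed subset. A tempered family $\omega$ of $r$-forms is said to be \emph{concentrated on $\Sigma$} if $\omega\approx0$ on $N\setminus\Sigma$, and $d\omega\approx0$ on $N$. Take a small $r$-disc that meets $\Sigma$ transversely and only at its center, oriented by the coorientation. By Stokes' theorem, the integral of $\omega$ on this disc changes only by a negligible term when the disc is shrunk or moved through such discs. So it defines a \emph{weight} of $\omega$ on every connected component of $\Sigma$, up to $\approx$. Pull-backs by maps transverse to $\Sigma$ preserve concentration and weights.

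\begin{lem}\label{l: intersection}
Let $N$ be oriented, and let $\omega_j$ be concentrated on $\Sigma_j$ with weight $w_j$ $(j=1,\dots,m)$. Suppose that the $\Sigma_j$ meet transversely and that their codimensions add up to $\dim N$. Let $\chi\in C^\infty_{\rm c}(N)$ be equal to $1$ near the finite set $\bigcap_j\Sigma_j$. Then
\[
\int_N\chi\,\omega_1\wedge\dots\wedge\omega_m\approx w_1\cdots w_m\;\Sigma_1\cdots\Sigma_m\;,
\]
where the last factor is the intersection number.
\end{lem}

\begin{proof}
The integrand is negligible away from $\bigcap_j\Sigma_j$. So we can assume that $N$ is a product of balls with coordinates $(y_1,\dots,y_m)$, and $\Sigma_j=\{y_j=0\}$. Contract radially all coordinates except $y_j$. The homotopy formula gives $\omega_j\approx\omega_j'+d\tau_j$, where $\omega_j'$ is the pull-back of the restriction of $\omega_j$ to the $y_j$-ball. The families $\omega_j'$ and $\tau_j$ are tempered, and they are negligible away from $\Sigma_j$ because the homotopy preserves $y_j$.

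Replace the $\omega_j$ by the $\omega_j'$, one at a time, and integrate by parts. The terms containing the derivative of another factor are negligible. So are the terms containing $d\chi$, because some factor is negligible near each point of $\supp d\chi$. The result now follows from Fubini's theorem.
\end{proof}

\subsection{The case of the small eigenforms}

For $p\in\XX$, let
\[
\hat u_p=\kappa_p^{-1}e^{\mu(h-h(p))}u_p\;,\qquad\check u_p=\kappa_p\,e^{-\mu(h-h(p))}\star u_p\;.
\]
Consider the closed sets
\[
\BB_p^+=\bigcup_{r\in\XX\setminus\{p\}}\{x\mid x\succeq r\succeq p\}\;,\qquad
\BB_p^-=\bigcup_{r\in\XX\setminus\{p\}}\{x\mid p\succeq r\succeq x\}\;.
\]
Since $h$ decreases along the orbits, $W_p^\pm$ is embedded, and
\[
W_p^+=\{x\mid x\succeq p\}\setminus\BB_p^+\;,\qquad W_p^-=\{x\mid p\succeq x\}\setminus\BB_p^-\;.
\]
Coorient $W_p^+$ by the orientation of $W_p^-$, and coorient $W_p^-$ so that $W_p^+\cdot W_p^-=1$.

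\begin{prop}\label{p: hat u}
The families $\hat u_p$ and $\check u_p$ are tempered on $\tM$, and negligible away from $\{x\succeq p\}$ and $\{p\succeq x\}$, respectively. On $\tM\setminus\BB_p^+$, $\hat u_p$ is concentrated on $W_p^+$ with weight $1$. On $\tM\setminus\BB_p^-$, $\check u_p$ is concentrated on $W_p^-$ with weight $1$.
\end{prop}

\begin{proof}
We have
\[
d\hat u_p=\kappa_p^{-1}e^{\mu(h-h(p))}d_\mu u_p\;,\qquad d\check u_p=\pm\kappa_p\,e^{-\mu(h-h(p))}\star\delta_\mu u_p\;.
\]
So everything except the weights follows from~\eqref{kappa asymp}, Corollary~\ref{c: eigenforms} and Lemma~\ref{l: Agmon}~(iii). Since $W_p^\pm$ is connected, the weights can be computed at $p$. On $D_p^-$ we have $h\le h(p)$, so~\eqref{kappa} and~\eqref{u-e} give $\int_{D_p^-}\hat u_p\approx1$. Next, $\int\hat u_p\wedge\check u_p=\|u_p\|^2=1$, and the contribution from outside any neighborhood of $p$ is negligible. By Lemma~\ref{l: intersection}, the weight of $\check u_p$ is also $1$.
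\end{proof}

\subsection{The case of the propagator}

Represent an operator $S$ on forms by the current $K_S$ on $\tM\times\tM$ such that $Sv=\pi_{1*}(K_S\wedge\pi_2^*v)$. Here, $\pi_{1*}(\pi_2^*\lambda\wedge\pi_1^*\xi)=(\int\lambda)\,\xi$. With this convention, the graded commutator $[d,S]$ has kernel $(-1)^ndK_S$.

Let $\widehat K$ and $\widehat K_P$ be the kernels of $e^{\mu h}Qe^{-\mu h}$ and $e^{\mu h}Pe^{-\mu h}$. Thus $\widehat K=e^{\mu(h(x)-h(y))}K_Q$, which has degree $n-1$ and is invariant under the diagonal action of $H$. By~\eqref{homotopy},
\begin{equation}\label{dK}
(-1)^nd\widehat K=K_1-\widehat K_P\;,
\end{equation}
where $K_1$ is the kernel of the identity. Let
\begin{gather*}
\BB=\bigcup_{r\in\XX}\{(x,y)\mid x\succeq r\succeq y\}\;,\qquad N=\{(x,y)\mid x\ne y\}\setminus\BB\;,\\
\Gamma=\{(x,\phi_tx)\mid x\notin\XX,\ t>0\}\;.
\end{gather*}
The set $\BB$ is closed, and $\Gamma=N\cap\{x\succeq y\}$. The map $(x,t)\mapsto(x,\phi_tx)$ is an embedding onto $\Gamma$, because $t$ is determined smoothly by $x$ and $h(\phi_tx)$. So $\Gamma$ is a closed submanifold of $N$ of codimension $n-1$. For $R>0$, the operator
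\begin{equation}\label{model}
\mathbf Q_R=-\int_0^R\iota_X\phi_t^*\,dt
\end{equation}
satisfies $[d,\mathbf Q_R]=1-\phi_R^*$. Away from the zeros, its kernel is given by integration on the part $0<t<R$ of $\Gamma$. This fixes a coorientation of $\Gamma$.

\begin{prop}\label{p: hat K}
On $N$, the family $\widehat K$ is concentrated on $\Gamma$ with weight $1$.
\end{prop}

\begin{proof}
By Proposition~\ref{p: operators} and Lemma~\ref{l: Agmon}~(iii), $\widehat K$ is tempered on $N$ and negligible on $N\setminus\Gamma$. By Corollary~\ref{c: eigenforms}, $\widehat K_P$ is negligible away from $\BB$. So $\widehat K$ is concentrated on $\Gamma$ by~\eqref{dK}.

Letting $t\downarrow0$, we see that it is enough to compute the weight near a point $(x_0,x_0)$ with $x_0\notin\XX$. This point is not in $\BB$. Using a flow box, we get coordinates $(x,t,w)$ around it, with $w\in\R^{n-1}$, in which the diagonal is $\{t=0,\,w=0\}$ and $\Gamma=\{t>0,\,w=0\}$. Let $E=\widehat K-K_{\mathbf Q_1}$. The terms $K_1$ cancel in $dE$, so $dE$ is smooth and negligible in this chart.

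Take the test form $\psi=a(x)b(t)f(w)\,dx$, where $\int a\,dx=1$, and $b$ and $f$ are equal to $1$ near the origin. Then $\int E\wedge d\psi\approx0$. In $d\psi$, the term containing $df$ is supported in $\{w\ne0\}$, where $E\approx0$. The term containing $db$ is supported in $\{t\ne0\}$, and $E\approx0$ on $\{t<0\}$. What remains is, up to sign, an average over $x$ and $t>0$ of the integrals of $fE$ on the $w$-discs. Each of those integrals is the weight of $\widehat K$ minus $1$, up to a uniformly negligible term.
\end{proof}

\section{Asymptotics of the small differential}\label{s: instantons}

We prove Theorem~\ref{t: instantons} here. By~\eqref{Fourier}, its left-hand side is
\[
\langle d_\mu u_q,u_p\rangle_{\tM}=\frac{\kappa_q}{\kappa_p}\,e^{-\mu(h(p)-h(q))}\int_{\tM}d\hat u_q\wedge\check u_p\;.
\]
So we must show that the last integral is ${}\approx n(p,q)$. By Corollary~\ref{c: eigenforms}, all the integrals below have negligible contributions from outside a large compact set.

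By the same corollary, $d\hat u_q\wedge\check u_p$ is negligible near $x$ unless $p\succeq x\succeq r\succeq q$ for some zero $r$ with $\ind r=\ind p$. By~(b), this forces $x=r=p$. Similarly, $\hat u_q\wedge d\check u_p$ is negligible away from $q$. If $h(p)\le h(q)$, then the first form is negligible everywhere, and $n(p,q)=0$. Otherwise, take a regular value $a$ of $h$ with $h(q)<a<h(p)$. As in \cite{HS}, Stokes' theorem gives
\[
\int_{\tM}d\hat u_q\wedge\check u_p\approx\int_{\{h\ge a\}}d(\hat u_q\wedge\check u_p)=\int_{\partial\{h\ge a\}}\hat u_q\wedge\check u_p\;.
\]
The last integrand is negligible away from the points with $p\succeq x\succeq q$ and $h(x)=a$. By~(b), these are the finitely many transverse intersections of $W_q^+$ and $W_p^-$ in this level. By Proposition~\ref{p: hat u} and Lemma~\ref{l: intersection}, each of them contributes $\pm1$, up to a negligible term. The sign compares the boundary orientation of $W_p^-\cap\{h\ge a\}$ with the coorientation of $W_q^+$, which is the usual sign of an instanton. This completes the proof.

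\section{Asymptotics of the large torsion}\label{s: orbits}

We prove Theorem~\ref{t: orbits} here. Fix $\alpha\in H$ with $\eta(\alpha)<0$. Take a smooth map $b:M\to\R/\Z$ such that the periods of $\beta=b^*dt$ factor through $H$ and $\beta(\alpha)\ne0$. A subscript $\gamma\in H$ on a function of $\theta$ denotes its Fourier coefficient corresponding to $e^{i\theta(\gamma)}$. Let
\[
j_\gamma:M\to(\tM\times\tM)/H\;,\qquad j_\gamma([x])=[x,\gamma x]\;.
\]
If $S$ is an $H$-invariant operator of degree zero with a smooth rapidly decaying kernel, then
\begin{equation}\label{Str}
(\Str S^\theta)_\gamma=\int_Mj_\gamma^*K_S\;.
\end{equation}

\subsection{Large torsion vs zeta invariants}

Let $\sN$ be the number operator. For $\Re s\gg0$, let
\[
\Theta(s)=-\Str\big(\sN(\Delta^\theta_{\mu,\la})^{-s}\big)\;,\qquad
Z(s)=\Str\big({\beta\wedge}\,\delta_\mu(\Delta^\theta_{\mu,\la})^{-s-1}\big)\;,
\]
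where the powers are extended by zero on the small complex. These are smooth functions of $\theta$ by the spectral gap. The heat expansion, which is uniform in $\theta$, continues $\Theta(s)$ meromorphically in $s$, and $\Theta'(0)=\Theta_\mu(\theta)$.

\begin{lem}\label{l: variation}
For $\gamma\ne0$, the coefficient $Z_\gamma(s)$ is holomorphic for $\Re s>-1$, and
\begin{equation}\label{Z_gamma}
Z_\gamma(0)=(-1)^ne^{\mu\eta(\gamma)}\int_M\beta\wedge j_\gamma^*\widehat K\;.
\end{equation}
Moreover $\beta(\alpha)\,(\Theta_\mu)_\alpha=Z_\alpha(0)-\overline{Z_{-\alpha}(0)}$.
\end{lem}

\begin{proof}
By the Mellin transform and~\eqref{Str}, the product of $Z_\gamma(s)$ with the gamma function at $s+1$ is $\int_0^\infty t^s\int_Mj_\gamma^*K_{S_t}\,dt$, where $S_t={\beta\wedge}\,\delta_\mu e^{-t\Delta_\mu}(1-P)$. The image of $j_\gamma$ misses the diagonal, so the inner integral is bounded as $t\downarrow0$. It decays exponentially as $t\to\infty$. This gives the holomorphy. At $s=0$ we get the kernel of ${\beta\wedge}\,Q$, which is $(-1)^n\pi_1^*\beta\wedge K_Q$. Since $h(\gamma x)-h(x)=\eta(\gamma)$, we obtain~\eqref{Z_gamma}.

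Now use~\eqref{gauge}, drop the subscripts of the operators, and let a dot denote the derivative in the direction $\theta+t\beta$. Then $\dot d=i{\beta\wedge}$, and $\dot\Theta(s)=s\Str(\sN\dot\Delta\Delta_\la^{-s-1})$. As in \cite[Section~5.4]{AKL}, the identity $\sN\delta=\delta(\sN-1)$ and the cyclicity of the supertrace give
\[
\Str\big(\sN(\dot d\delta+\delta\dot d)\Delta_\la^{-s-1}\big)=\Str\big(\dot d\,\delta\,\Delta_\la^{-s-1}\big)=iZ(s)\;.
\]
The other two terms of $\dot\Delta$ are the adjoints of these, so they contribute $\overline{iZ(\bar s)}$. Taking Fourier coefficients,
\[
\beta(\alpha)\Theta_\alpha(s)=s\big(Z_\alpha(s)-\overline{Z_{-\alpha}(\bar s)}\big)\;.
\]
Continue this identity to $s=0$ and differentiate there.
\end{proof}

It remains to estimate the two terms. We will use the following consequence of~(b):
\begin{equation}\label{no cycle}
\text{there are no $x\in\tM$ and $r\in\XX$ with $x\succeq r\succeq\alpha x$.}
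\end{equation}
Indeed, this would give $r\succeq\alpha x\succeq\alpha r$, where $r$ and $\alpha r$ are distinct zeros of the same index.

\subsection{The descending term}

\begin{lem}\label{l: descending}
We have $e^{-\mu\eta(\alpha)}Z_\alpha(0)\approx\beta(\alpha)I(\alpha)$.
\end{lem}

\begin{proof}
By~\eqref{no cycle}, $j_\alpha$ takes values in $N/H$, where $d\widehat K\approx0$. Since $\Gamma$ is closed in $N$, it also follows that the set of pairs $([x],t)$ with $\phi_tx=\alpha x$ is compact in $M\times(0,\infty)$. Let $Y$ be a regular level of $b$, oriented as the Poincar\'e dual of $\beta$. The difference between $\beta$ and the current of $Y$ is the derivative of a bounded function. So
\[
\int_M\beta\wedge j_\alpha^*\widehat K\approx\int_Yj_\alpha^*\widehat K\;.
\]
Deform $j_\alpha|_Y$ slightly in $N/H$ to make it transverse to $\Gamma/H$. By Stokes' theorem, the last integral changes by a negligible term. By Proposition~\ref{p: hat K}, it is therefore ${}\approx$ the intersection number of $j_\alpha|_Y$ with $\Gamma/H$.

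This intersection number involves only a compact part of $\Gamma/H$, and it does not change when that part is moved by a small perturbation of $X$. So, to compute it, we can assume that the closed orbits involved are nondegenerate. This means that $j_\alpha$ is transverse to $\Gamma/H$. For $R\gg0$, the number is then $\int_M\beta\wedge j_\alpha^*K_{\mathbf Q_R}$. Multiplied by $(-1)^n$, it is the contribution of the class $\alpha$ to the flat supertrace of
\[
{\beta\wedge}\,\mathbf Q_R=-\int_0^R{\beta\wedge}\,\iota_X\phi_t^*\,dt\;.
\]
Let $\gamma$ be a closed orbit of period $t$. At its points, the fiberwise supertrace of $-{\beta\wedge}\,\iota_X\phi_t^*$ is $\beta(X)\det(1-A_\gamma)$. By Guillemin's trace formula \cite{Guillemin}, the contribution of $\gamma$ is the integral of this function over the primitive orbit, divided by $|\det(1-A_\gamma)|$. This equals $\beta(\alpha)\sign\det(1-A_\gamma)/m_\gamma$. Now apply~\eqref{Fuller} and~\eqref{Z_gamma}.
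\end{proof}

\subsection{The ascending term}

The Agmon estimate is symmetric, so it only bounds $Z_{-\alpha}(0)$ by the size of $Z_\alpha(0)$. Another application of Stokes' theorem gives more.

\begin{lem}\label{l: ascending}
We have $e^{-\mu\eta(\alpha)}Z_{-\alpha}(0)\approx0$.
\end{lem}

\begin{proof}
Let $a=-\eta(\alpha)>0$. By~\eqref{Z_gamma}, we must prove that $e^{2\mu a}\int_M\beta\wedge j_{-\alpha}^*\widehat K\approx0$. Consider the homotopy
\[
J_t([x])=[x,y]\;,\qquad y=\phi_{-t}(\alpha^{-1}x)\quad(0\le t\le1)\;,
\]
which begins with $J_0=j_{-\alpha}$. We have $h(y)-h(x)\ge a$, with equality only if $t=0$ or $x\in\XX$. In both cases, $x=\alpha y$. In particular, $J$ misses the diagonal.

By~\eqref{dK} and Corollary~\ref{c: eigenforms}, $e^{2\mu a}J^*d\widehat K\lesssim e^{-\mu L}$, where
\[
L=\min_{r\in\XX}\big(\ell(y,r)+\ell(r,x)\big)+h(y)-h(x)-2a\ge0\;.
\]
If $L=0$ at some point, then $x=\alpha y$ and $y\succeq r\succeq x$ for some zero $r$, contradicting~\eqref{no cycle}. So $e^{2\mu a}J^*d\widehat K\approx0$, and we can replace $J_0$ by $J_1$ in the integral.

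By Proposition~\ref{p: operators}, $e^{2\mu a}J_1^*\widehat K\lesssim e^{-\mu L'}$, where $L'=\ell(y,x)+h(y)-h(x)-2a\ge0$. If $L'=0$ at some point, then $y\in\XX$, $x=\alpha y$ and $y\succeq x$. This also contradicts~\eqref{no cycle}. Hence $e^{2\mu a}J_1^*\widehat K\approx0$.
\end{proof}

Theorem~\ref{t: orbits} follows from Lemmas~\ref{l: variation}--\ref{l: ascending}.

\begin{rem}
For $M=\R/\Z$ and $\eta=dt$, we have $\Theta_\mu(\theta)=-\mu-2\Re\log(1-e^{-\mu-i\theta})$. Its Fourier coefficient at $\alpha=-m<0$ is $e^{-m\mu}/m$, and $I(-m)=1/m$.
\end{rem}

\section{Asymptotics of the products}\label{s: trees}

We prove Theorem~\ref{t: trees} here. A subscript $e$ indicates an object defined by $\eta_e$. Given positions $\mathbf x\in\tM^{k-1}$ of the internal vertices of $T$, let $x_e$ and $y_e$ be the initial and final points of the edge $e$. Thus $x_e=p_0$ for the root edge, and $y_e=p_j$ for the $j$th leaf edge. At every internal vertex, the function $h_e$ of the incoming edge is the sum of those of the two outgoing edges. Therefore
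\begin{equation}\label{area}
L(\mathbf x):=\sum_e\ell_e(x_e,y_e)\ge\sum_e\big(h_e(x_e)-h_e(y_e)\big)=A\;.
\end{equation}
By Lemma~\ref{l: Agmon}, $L$ grows at least linearly at infinity, and $\MM_T=\{L=A\}$. In particular, $\MM_T$ is compact.

Every edge defines a cooriented submanifold $\Sigma_e\subset\tM^{k-1}$. It is given by $y_e\in W_{p_0}^-$ for the root edge, by $x_e\in W_{p_j}^+$ for the $j$th leaf edge, and by $(x_e,y_e)\in\Gamma_e$ for an internal edge. By~\eqref{degree}, their codimensions add up to $(k-1)n$. Condition~(c) means that $\MM_T=\bigcap_e\Sigma_e$ and that this intersection is transverse.

Let $\widetilde m_T$ be defined like $m_T$, using the operators $Q_e$ and $P_e$ on $\tM$. By~\eqref{Fourier} and multilinearity, the left-hand side in Theorem~\ref{t: trees} equals
\[
\langle\widetilde m_T(u_{p_1},\dots,u_{p_k}),u_{p_0}\rangle_{\tM}\;.
\]
The projection at the root can be omitted because it fixes $u_{p_0}$. By the last equality in~\eqref{area}, this number is $\kappa_{p_1}\cdots\kappa_{p_k}\kappa_{p_0}^{-1}e^{-\mu A}\,V$, where
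\begin{equation}\label{V}
V=\varepsilon_T\int_{\tM^{k-1}}\bigwedge_e\omega_e\;.
\end{equation}
Here, $\omega_e$ is the pull-back of $\check u_{p_0}$, $\hat u_{p_j}$ or $\widehat K_e$, according to the type of $e$. The integral is understood as an iterated application of operators. The sign $\varepsilon_T$ comes from reordering the factors, and depends only on the degrees and on the chosen order of the edges and vertices. We define $n_T$ as $\varepsilon_T$ times the intersection number of the submanifolds $\Sigma_e$. In other words, the signs are obtained by evaluating the tree with the currents of $W^+_{p_j}$ and $W^-_{p_0}$ and the operators~\eqref{model}, as in \cite{KS}. We must show that $V\approx n_T$.

Choose a small relatively compact neighborhood $U$ of $\MM_T$ whose closure misses the diagonals $x_e=y_e$ of the internal edges, and also the preimages of the sets $\BB_e$, $\BB^+_{p_j}$ and $\BB^-_{p_0}$. This is possible by~(c). There is some $c_1>0$ such that $L\ge A+c_1$ outside $U$.

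Take an $H$-invariant locally finite partition of unity of $\tM$ whose supports have diameter ${}<\tau$, and insert it at every internal vertex. This writes $V$ as a sum of terms, each associated with a product $B\subset\tM^{k-1}$ of supports. For $m>n/2$, the exterior product is continuous on $H^m$. So Proposition~\ref{p: operators} and Corollary~\ref{c: eigenforms} show that the term associated with $B$, multiplied by $e^{-\mu A}$, is
\[
{}\lesssim e^{-\mu\max\{L(\mathbf x)-C\tau,\,0\}}\qquad(\mathbf x\in B)\;.
\]
This estimate uses only operator norms, so the singularities of the kernels on the diagonal cause no difficulty. Take $\tau$ so small that $C\tau<c_1/2$. Since $L$ grows linearly, the sum of the terms with $B\not\subset U$ is negligible.

The sum of the other terms is $\varepsilon_T\int\chi\bigwedge_e\omega_e$, where $\chi\in C^\infty_{\rm c}(U)$. If $\tau$ is small enough, then $\chi=1$ near $\MM_T$. By Propositions~\ref{p: hat u} and~\ref{p: hat K}, every $\omega_e$ is smooth on $U$ and concentrated on $\Sigma_e\cap U$ with weight $1$. Lemma~\ref{l: intersection} now gives $V\approx n_T$, completing the proof.

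\end{document}
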